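\documentclass{article}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,latexsym}

\newenvironment{proof}{\medskip\noindent{\bf Proof:} }{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\VR}{\mathrm{VR}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Finiteness of Vietoris--Rips barcodes\\ of smooth manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a closed Riemannian manifold. When the metric is
real-analytic, the Vietoris--Rips barcode of $M$ is known to be finite in
each degree. We settle the finiteness problem for $C^\infty$ metrics.
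Finiteness holds for a generic metric, and fails for some metric on every
manifold of dimension at least two. For an arbitrary smooth metric, the
number of bars longer than $\e$ in a fixed degree is $O(\e^{-\eta})$ for
all $\eta>0$, and no better general bound exists. The generic case follows
from a discreteness theorem for balanced geodesic nets with edges of equal
length.
\end{abstract}

\section*{Introduction}

Let $M$ be a closed connected manifold of dimension $n\geq2$, with a
smooth Riemannian metric $g$ and distance $d$. For $r>0$, the {\em
Vietoris--Rips complex} $\VR(M;r)$ has as simplices the finite subsets of
$M$ of diameter less than $r$. Over any field, the persistence module
$H_k(\VR(M;\cdot))$ is a direct sum of interval modules~\cite{lmo}. The
intervals form the {\em barcode} of $M$ in degree $k$, which is the limit
of the barcodes of finer and finer samples of $M$.

\medskip

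Hausmann~\cite{hausmann} proved that $\VR(M;r)\simeq M$ for small $r$.
Much less is known at larger scales. The homotopy type already changes
infinitely many times for the circle~\cite{aa} and for round
spheres~\cite{abv}, so it is natural to fix the degree. The number
$N_k(\e)$ of bars longer than $\e$ is then finite, but for a general
bounded subset of the plane the homology at a single scale can be
infinite-dimensional~\cite{cdso}. Critical points of the diameter function
were studied by Katz~\cite{katz}. Recently, M\'emoli and Wang~\cite{mw}
showed that its Clarke critical values control the changes in the
filtration, and proved that the barcode of a {\em real-analytic} metric is
finite in each degree.

\subsection*{Main result}

We ask whether such finiteness holds for smooth metrics. Call $r>0$ {\em
$k$-stable} if the inclusion $\VR(M;r')\subseteq\VR(M;r'')$ is
$(k+1)$-connected for all $r'<r''$ near $r$. Let $T_k$ be the set of all
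other positive scales. It is closed in $(0,\infty)$, and contains the
positive finite endpoints of the bars of degree at most $k$. A space has
{\em finite type} if it is homotopy equivalent to a CW complex with
finitely many cells in each dimension.

\begin{theorem}\label{th:main}
There is a residual set of metrics on $M$, in the $C^\infty$ topology, for
which the following holds. The complex $\VR(M;r)$ has finite type for
every $r>0$, every set $T_k$ is finite, and the barcode is finite in each
degree, over every field.
\end{theorem}

This is not a formal consequence of the analytic case: a small
perturbation can create any number of short bars, so the density of
analytic metrics is not enough. We deduce Theorem~\ref{th:main} from a
statement about geodesics. An {\em equilateral net} of edge length $r>0$
is a non-empty finite family of unit-speed geodesics $\gamma_e:[0,r]\to
M$, with real weights $w_e>0$, such that for all $x\in M$,
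\begin{equation}\label{eq:balance}
\sum_{\gamma_e(0)=x}w_e\,\gamma_e'(0)=\sum_{\gamma_e(r)=x}w_e\,\gamma_e'(r).
\end{equation}
Let $\Lambda_m(g)$ be the set of edge lengths of equilateral nets with at
most $m$ edges.

\begin{theorem}\label{th:nets}
For a residual set of smooth metrics $g$ on $M$, none of the sets
$\Lambda_m(g)$ has an accumulation point in $[0,\infty)$.
\end{theorem}

Bumpy metric theorems are known for closed geodesics~\cite{anosov} and for
geodesic nets with fixed integer multiplicities~\cite{staffa}. In
Theorem~\ref{th:nets} the weights vary. Along a sequence of nets they may
tend to zero at different rates, while vertices collide and edges overlap,
so non-degeneracy of the limit net does not suffice.

\subsection*{Arbitrary smooth metrics}

The next two results determine how badly finiteness can fail. Box
dimension will always mean upper box dimension.

\begin{theorem}\label{th:upper}
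For every smooth metric and every $k$, we have $N_k(\e)=O(\e^{-\eta})$ for
all $\eta>0$, and $T_k$ is a compact set of box dimension zero. The
complex $\VR(M;r)$ has finite type for all $r$ outside a set of Hausdorff
dimension zero.
\end{theorem}

In particular, the lengths of the finite bars of degree $k$ are
$q$-summable for every $q>0$.

\begin{theorem}\label{th:lower}
The following holds on every closed connected manifold $M$ of dimension at
least two.
\begin{itemize}
\item[(a)] If $\nu(\e)=O(\e^{-\eta})$ for all $\eta>0$, there is a smooth
metric such that $N_2(\e)\geq\nu(\e)$ for all small $\e$, and such that
$H_2(\VR(M;1))$ is infinite-dimensional.
\item[(b)] If $K\subset\R$ is compact of box dimension zero, there is a
smooth metric such that $T_2$ contains an affine copy of $K$.
\end{itemize}
\end{theorem}

\begin{rem}
We do not address whether $\VR(M;r)$ is homotopy equivalent to a {\em
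finite} complex. That would require control of all degrees at once.
\end{rem}

\subsection*{Organization of the paper}

Section~\ref{sec:red} deduces Theorem~\ref{th:main} from
Theorem~\ref{th:nets}. It is a variant of the reduction to critical
diameters in~\cite{mw}, stated for functions that need not be metrics. We
claim no novelty for this principle, nor for the qualitative smallness of
the set of critical values. Section~\ref{sec:generic} is the heart of the
paper and proves Theorem~\ref{th:nets}. Theorems~\ref{th:upper}
and~\ref{th:lower} are proved in sections~\ref{sec:upper}
and~\ref{sec:lower}.

\section{Reduction to equilateral nets and strategy}\label{sec:red}

Let $X$ and $Z$ be closed manifolds, let $F$ be a smooth function on
$X\times X\times Z$, and put
\begin{equation}\label{eq:rho}
\rho(x,y)=\min_{z\in Z}F(x,y,z).
\end{equation}
We do not assume that $\rho$ is symmetric. Let $\VR(\rho;\lambda)$ be the
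complex of finite sets $A\subseteq X$ such that $\rho<\lambda$ on $A\times
A$. Its ordered $p$-simplices form the open set
\begin{equation*}
D^p(\lambda)=\{x\in X^{p+1}\mid\Delta_p(x)<\lambda\},\qquad
\Delta_p(x)=\max_{i,j}\rho(x_i,x_j).
\end{equation*}
Following Zell~\cite{zell}, who proved an inequality of the form~(i) below
for definable Hausdorff limits, we call these sets {\em expanded
diagonals}. Betti numbers are taken over an arbitrary field.

\begin{proposition}\label{prop:compare}
The following statements hold.
\begin{itemize}
\item[(i)] $b_k(\VR(\rho;\lambda))\leq\sum_{p+q=k}b_q(D^p(\lambda))$.
\item[(ii)] If $D^p(\lambda)\subseteq D^p(\lambda')$ is a homotopy
equivalence for all $p\leq k+1$, then
$\VR(\rho;\lambda)\subseteq\VR(\rho;\lambda')$ is $(k+1)$-connected.
\item[(iii)] If every $D^p(\lambda)$ is homotopy equivalent to a finite
complex, then $\VR(\rho;\lambda)$ has finite type.
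\end{itemize}
\end{proposition}

\begin{proof}
The sets $D^p=D^p(\lambda)$ form a semi-simplicial space. Its realization
$\|D^\bullet\|$ is built by attaching, at step $p$, the product of $D^p$
with a $p$-simplex. This filtration and its spectral sequence give the
three statements for $\|D^\bullet\|$ (see~\cite{erw}). If $X$ is given the
discrete topology, the realization becomes the complex of ordered
simplices, which is naturally homotopy equivalent to $\VR(\rho;\lambda)$.
So it suffices to show that the identity of $X$ induces a weak equivalence
between the two realizations.

Consider the poset of non-empty open sets $U\subseteq X$ with
$\rho<\lambda$ on $U\times U$. The sets $U^{p+1}$ form an open cover of
$D^p$ which is closed under non-empty finite intersections. Hence
$\mathrm{hocolim}_U\,U^{p+1}\to D^p$ is a weak equivalence~\cite{di}.
Realization commutes with homotopy colimits and preserves levelwise weak
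equivalences, so
$\mathrm{hocolim}_U\,\|U^{\bullet+1}\|\to\|D^\bullet\|$ is a weak
equivalence. Each $\|U^{\bullet+1}\|$ is contractible, by coning to a
point of $U$. The same statements hold for the discrete topology, with the
same poset, and the claim follows.
\end{proof}

Let $N=\dim X^{p+1}$. We denote by $\Sigma_p$ the set of those $\lambda$
for which there are $x\in X^{p+1}$ and, for $0\leq a\leq N$, indices
$i_a,j_a$, points $z_a\in Z$ and weights $w_a\geq0$ of sum $1$, such that
\begin{equation}\label{eq:crit}
F(x_{i_a},x_{j_a},z_a)=\rho(x_{i_a},x_{j_a})=\lambda,\qquad
\sum_a w_a\,d_xF(x_{i_a},x_{j_a},z_a)=0.
\end{equation}
The sets $\Sigma_p$ are compact and increase with $p$.

\begin{lemma}\label{lem:flow}
If $[\lambda,\lambda']$ does not meet $\Sigma_p$, then
$D^p(\lambda)\subseteq D^p(\lambda')$ is a homotopy equivalence, and both
sets are homotopy equivalent to a finite complex.
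\end{lemma}

\begin{proof}
Take a slightly larger interval $I$ that still avoids $\Sigma_p$. Call
$(i,j,z)$ {\em active} at $x$ if $F(x_i,x_j,z)=\rho(x_i,x_j)=\Delta_p(x)$.
If $\Delta_p(x)\in I$, Carath\'eodory's theorem shows that $0$ is not in
the convex hull of the differentials $d_xF(x_i,x_j,z)$ of the active
triples. So all of them are less than $-1$ on some tangent vector. Being
active is a closed condition, so this persists near $x$, and a partition
of unity gives a smooth vector field with this property on
$\Delta_p^{-1}(I)$.

Along its flow, $\Delta_p$ decreases at rate at least $1$ while its value
is in $I$. Thus $\Delta_p^{-1}[\lambda,\lambda']$ is the product of a
level set with $[\lambda,\lambda']$, which gives the first claim. Each
level set is locally a continuous graph over a disc transverse to the
flow. So $D^p(\lambda)$ is the interior of a compact topological manifold
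with boundary, and has the homotopy type of a finite complex~\cite{west}.
\end{proof}

The function $d^2$ on $M$ has the form~\eqref{eq:rho}. Indeed, fix $r_0>0$
smaller than the injectivity radius, a smooth function $\psi\geq d^2$ on
$M\times M$ equal to $d^2$ where $d\leq r_0$, and an integer
$J>\diam(M)/r_0$. On $M\times M\times M^{J-1}$, let
\begin{equation}\label{eq:F}
F(x,y,z)=J\sum_{i=1}^J\psi(z_{i-1},z_i),\qquad z_0=x,\quad z_J=y.
\end{equation}
By the Cauchy--Schwarz inequality, $\min_zF=d(x,y)^2$, and the minimizers
are the equal subdivisions of minimizing geodesics. We have
$\VR(M;r)=\VR(d^2;r^2)$. Put $S_p=\{r>0\mid r^2\in\Sigma_p\}$.
Proposition~\ref{prop:compare} and Lemma~\ref{lem:flow} give the first of
the inclusions
\begin{equation}\label{eq:incl}
T_k\subseteq S_{k+1},\qquad
S_p\subseteq\Lambda_{n(p+1)+1}(g)\cap(0,\diam(M)].
\end{equation}
The second holds because the first variation formula turns~\eqref{eq:crit}
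into~\eqref{eq:balance}.

\begin{lemma}\label{lem:zero}
For every $g$ and $m$, the set $\Lambda_m(g)$ is bounded away from $0$.
\end{lemma}

\begin{proof}
A connected component of a net of edge length $r$ lies in a ball of radius
$mr$. If $r$ is small, this ball carries a function $\varphi$ with
positive definite Hessian. But~\eqref{eq:balance} gives $\sum
w_e\int(\varphi\circ\gamma_e)''=0$, summing over the component.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{th:main}, assuming
Theorem~\ref{th:nets}.} For a generic metric, the sets $S_p$ and $T_k$ are
finite by~\eqref{eq:incl}. Fix $r>0$ and $p$. Some interval $(r-\e,r)$
avoids $S_p$. By Lemma~\ref{lem:flow}, the manifold $D^p(r^2)$ is an
increasing union of open sets, each homotopy equivalent to a finite
complex, along homotopy equivalences. So it is itself homotopy equivalent
to a finite complex, and $\VR(M;r)$ has finite type. The module
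$H_k(\VR(M;\cdot))$ is therefore finite-dimensional at every scale and
locally constant outside a finite set, so it has finitely many bars.
\hfill$\Box$

\bigskip

Our strategy for Theorem~\ref{th:nets} is to replace the equations of a
net by equations with controlled errors. Whether these relaxed equations
have accumulating solutions depends only on finitely many Taylor
coefficients, and it does so semialgebraically. The metrics to be avoided
then form $F_\sigma$ sets. If one of these had an interior point, it would
contain an analytic family of metrics, and in such a family we can
differentiate the approximate solutions with respect to the metric.

\section{Equilateral nets of a generic metric}\label{sec:generic}

Fix a finite oriented graph without loops, with vertices $1,\ldots,v$ and
$m$ edges. Multiple edges are allowed. The edge $e$ goes from $e^-$ to
$e^+$. Fix also rational numbers $0<a<b$. We work in the set of metrics
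with injectivity radius greater than $b$, which is open~\cite{ehrlich}.

A {\em realization} $\xi$ consists of points $x_1,\ldots,x_v\in M$, not
necessarily distinct, with an orthonormal frame at each, such that all the
distances $d(x_{e^-},x_{e^+})$ have a common value $s\in[a,b]$. Each edge
is realized by the unique minimizing geodesic. We call $\xi$ {\em cyclic}
if some closed walk of at most $2m$ edges, traversed in either direction,
is realized by a smooth closed geodesic.

\subsection{The relaxed equations}

The frames give normal coordinates $u=(u_1,\ldots,u_v)\in(\R^n)^v$ on
$M^v$. Let $s+\ell_e(u)$ be the distance between the displaced endpoints
of $e$. The linear part of $\ell_e$ is
\begin{equation*}
\alpha_e(u)=\langle\tau_e^+,u_{e^+}\rangle-\langle\tau_e^-,u_{e^-}\rangle,
\end{equation*}
where $\tau_e^\pm$ are the unit tangent vectors at the two ends. Write
$|u|_e=|(u_{e^-},u_{e^+})|$, and let $\pi_e$ be the orthogonal projection
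onto $(\tau_e^-)^\perp\oplus(\tau_e^+)^\perp$ in these two factors. Thus
$\pi_eu=0$ means that both endpoints slide along the geodesic.

By the Gauss lemma, $\ell_e-\alpha_e$ and its differential vanish on
$\ker\pi_e$. So $\ell_e-\alpha_e$ is a quadratic form in $\pi_eu$ whose
coefficients are smooth functions of $(u_{e^-},u_{e^+})$. Let $P_e$ be the
Taylor polynomial of $\ell_e$ of degree $3$. The remainder
$R_e=\ell_e-P_e$ is again such a quadratic form, with coefficients
$O(|u|_e^2)$. Hence, for small $u$, the number $\zeta_e=R_e(u)$ and the
covector $\sigma_e=dR_e(u)$ satisfy
\begin{equation}\label{eq:err}
\begin{aligned}
|\zeta_e|&\leq C\,|u|_e^2\,|\pi_eu|^2,\\
|\sigma_e(y)|&\leq C\,|u|_e\,|\pi_eu|\,
\bigl(|\pi_eu|\,|y|_e+|u|_e\,|\pi_ey|\bigr)\quad\text{for all }y.
\end{aligned}
\end{equation}

\begin{definition}\label{df:bad}
The realization $\xi$ is {\em bad} if there is $C$ with the following
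property. For every $t>0$, there are $u$ and $\delta$ with $|u|<t$ and
$0<|\delta|<t$, weights $w_e\geq0$ of sum $1$, and numbers $\zeta_e$ and
covectors $\sigma_e$ satisfying~\eqref{eq:err}, such that
\begin{equation}\label{eq:relax}
\ell_e(u)+\zeta_e=\delta\quad\text{for all }e,\qquad
\sum_ew_e\bigl(d\ell_e(u)+\sigma_e\bigr)=0.
\end{equation}
\end{definition}

The remainders $R_e$ can be absorbed in the errors, so we get the same
notion if $\ell_e$ is replaced by $P_e$. By the Tarski--Seidenberg
theorem, badness is therefore a semialgebraic condition on the
coefficients of the $P_e$. Being cyclic is also such a condition, since it
is determined by the vectors $\tau_e^\pm$.

\subsection{Conformal perturbations}

For a function $h$ on $M$, let $H_e(u)$ be its integral with respect to
arc length along the displaced edge $e$. This is the derivative at $c=0$
of the length of that edge in the metric $\exp(2ch)g$. We will use
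functions $h\geq0$ that vanish along geodesics, as in White's treatment of
multiple covers~\cite{white}. Call $h$ a {\em test function} for $\xi$ if,
for all $e$ and $u$,
\begin{equation*}
H_e(0)=0,\qquad dH_e(0)=0,\qquad d^2H_e(0)(u,u)\geq|\pi_eu|^2.
\end{equation*}
Embed $M$ as a real-analytic submanifold of a Euclidean space. By a
polynomial on $M$ we mean the restriction of an ambient polynomial.

\begin{lemma}\label{lem:test}
Every realization has a polynomial test function.
\end{lemma}

\begin{proof}
The union $\Gamma$ of the edges is a smooth curve outside a finite set. So
there is a smooth $h\geq0$ that vanishes on $\Gamma$, and whose Hessian is
positive definite in the normal directions along some arc of each edge.
Then $H_e(0)=0$, $dH_e(0)=0$, and
\begin{equation}\label{eq:hess}
d^2H_e(0)(u,u)=\int_e\nabla^2h(Y^\perp,Y^\perp),
\end{equation}
where $Y$ is the Jacobi field with boundary values $u_{e^\pm}$. If this
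integral is zero, $Y^\perp$ vanishes on an arc, hence everywhere, and
$\pi_eu=0$. So a multiple of $h$ is a test function.

The $2$-jets of the $H_e$ at $0$ depend linearly and continuously on $h\in
C^2(M)$, and lie in a finite-dimensional space. As polynomials are dense,
some polynomial has exactly the same image as our test function.
\end{proof}

Let $\B_{\rm cyc}$ be the set of metrics having a bad cyclic realization.
Let $\B_D$ be the set of metrics having a bad non-cyclic realization with
a polynomial test function of degree at most $D$.

\begin{lemma}\label{lem:fsigma}
The sets $\B_{\rm cyc}$ and $\B_D$ are countable unions of closed sets.
\end{lemma}

\begin{proof}
In each case, the condition on $(g,\xi)$ is semialgebraic in finitely many
continuous functions of $(g,\xi)$: the coefficients of the $P_e$ and, for
$\B_D$, the $2$-jets of the $H_e$ for the monomials of degree at most $D$.
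Semialgebraic sets are $F_\sigma$. The projection $(g,\xi)\mapsto g$ is
closed, because $M$ is compact and $s\in[a,b]$.
\end{proof}

\subsection{Differentiating in an analytic family}

The following computation is in the spirit of the Sard theorem for
asymptotic critical values~\cite{kos}. We use the o-minimal structure
$\R_{\rm an}$, which has definable choice and analytic cell
decomposition~\cite{vdm}. We also use Puiseux's theorem with
parameters~\cite{pawlucki}, in the following form. If $A(c,t)$ is
definable on $\Omega\times(0,t_0)$, with $\Omega$ open and non-empty, then
after shrinking $\Omega$ and $t_0$, either $A=0$ or
$A=t^qA_1(c,t^{1/p})$. Here $q$ is rational, $p$ is a positive integer,
and $A_1$ is analytic and non-vanishing, including at $t=0$.

\medskip

Let $g$ be an analytic metric. Let $g_c=\exp(2c)g$, where $c$ ranges over
a small open set $\Omega$ in a finite-dimensional space of analytic
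functions. Suppose that all the $g_c$ belong to one and the same set
$\B_{\rm cyc}$ or $\B_D$. The functions in the proof of
Lemma~\ref{lem:fsigma} are now analytic, so the pairs $(c,\xi)$ that
witness this membership form a definable set. We choose definably a
witness $\xi(c)$, of edge length $s(c)$, and then data
$(u,\delta,w,\zeta,\sigma)(c,t)$ as in Definition~\ref{df:bad}.

Shrink $\Omega$ so that $\xi(c)$ and $s(c)$ are analytic, and so that
$\delta$, $w_e$, $\zeta_e$ and the components of $u$ and $\pi_eu$ have
Puiseux expansions. Fix $c_0\in\Omega$ and a direction $h$ in the
parameter space. A dot will denote the derivative at $c_0$ in this
direction, and all estimates are at $c_0$, as $t\to0$. Each of the
expanded functions $A$ satisfies
\begin{equation}\label{eq:log}
\dot A=O(A),\qquad t\,\partial_tA=O(A).
\end{equation}
Since $\delta\neq0$ tends to zero, we also have
$\delta=O(t\,\partial_t\delta)$.

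Let $y$ be the velocity, under this variation of $c$, of the point of
$M^v$ with coordinates $u(c,t)$, expressed in the chart of $\xi(c_0)$.
Then $y=\dot u+V(u)$, where the smooth vector field $V$ accounts for the
motion of the chart. In particular, $y$ is bounded.

\begin{proposition}\label{prop:identity}
Let $E=\sum_ew_e|\pi_eu|^2$. For small $t$, we have $E>0$,
$\delta=O(t^2E)$, and
\begin{equation}\label{eq:identity}
\sum_ew_eH_e(u)=\dot s+\sum_ew_e\sigma_e(y)+O(t^2E).
\end{equation}
\end{proposition}

\begin{proof}
Differentiate the first equations of~\eqref{eq:relax} in $t$, and add them
with weights $w_e$. The last equation of~\eqref{eq:relax} gives
\begin{equation*}
t\,\partial_t\delta=\sum_ew_e\bigl(t\,\partial_t\zeta_e
-\sigma_e(t\,\partial_tu)\bigr).
\end{equation*}
By~\eqref{eq:err} and~\eqref{eq:log}, the term of index $e$ is
$O(w_e|u|_e^2|\pi_eu|^2)$. So $\delta=O(t^2E)$, and $E>0$ because
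$\delta\neq0$.

The displaced edge $e$ has length $s+\delta-\zeta_e$ in the metric $g_c$.
Differentiating in the direction $h$, we obtain
\begin{equation*}
H_e(u)+d\ell_e(u)(y)=\dot s+\dot\delta-\dot\zeta_e.
\end{equation*}
Add these with weights $w_e$ and use~\eqref{eq:relax} again. Both
$\dot\delta$ and $\sum w_e\dot\zeta_e$ are $O(t^2E)$, by~\eqref{eq:log}.
\end{proof}

\subsection{The bad sets have no interior}

\begin{proposition}\label{prop:noncyc}
The set $\B_D$ has empty interior.
\end{proposition}

\begin{proof}
Otherwise, its interior contains an analytic metric $g$. Apply the
construction above, with $c$ a small polynomial of degree at most $D$, and
let $h$ be a test function of degree at most $D$ for $\xi(c_0)$. Letting
$t\to0$ in~\eqref{eq:identity} gives $\dot s=0$. We have
$H_e(u)\geq\frac12|\pi_eu|^2-O(|u|_e^3)$ and $\sigma_e(y)=O(|u|_e^3)$.
Therefore
\begin{equation}\label{eq:mu}
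0<E=O(t\mu),\qquad\text{where }\mu=\max_ew_e|u|_e^2.
\end{equation}
We will show that this forces $\xi(c_0)$ to be cyclic.

Call $e$ {\em dominant} if the definable function $w_e|u|_e^2/\mu$ has a
positive limit. Dominant edges exist. If $e$ is dominant,
then~\eqref{eq:mu} gives $|\pi_eu|=o(|u|_e)$. Moreover
$\delta=O(\mu)=O(|u|_e^2)$, so $\alpha_e(u)=O(|u|_e^2)$
by~\eqref{eq:relax}. Hence {\em both} vectors $u_{e^\pm}$ have size
comparable to $|u|_e$, and both are asymptotically parallel to the edge.

Let $j$ be either endpoint of a dominant edge $e$. For each edge $e'$ at
$j$, let $\tau_{e'}$ be its unit tangent vector when it is oriented
towards $j$. Since $w_{e'}|u_j|^2\leq\mu$, the limit $\omega_{e'}=\lim
w_{e'}/w_e$ is finite. Divide the $j$-th component of the last equation
of~\eqref{eq:relax} by $w_e$, and let $t\to0$. We find
\begin{equation*}
\sum_{e'}\omega_{e'}\tau_{e'}=0,\qquad\omega_e=1.
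\end{equation*}
Every $e'$ with $\omega_{e'}>0$ is dominant, since $|u|_{e'}\geq|u_j|$. So
it is parallel to the limit direction of $u_j$, that is,
$\tau_{e'}=\pm\tau_e$. The sign must be negative for at least one of them.

Thus every dominant edge is continued straight ahead, at each end, by a
dominant edge. There are only $2m$ directed edges, so repeating this step
produces a closed walk that makes $\xi(c_0)$ cyclic. This contradicts the
definition of $\B_D$.
\end{proof}

In the cyclic case, vertices can slide along a closed geodesic at no cost,
and the argument above fails. This is where the precise form
of~\eqref{eq:err} is needed.

\begin{proposition}\label{prop:cyc}
The set $\B_{\rm cyc}$ has empty interior.
\end{proposition}

\begin{proof}
Suppose not. By the bumpy metric theorem~\cite{anosov}, the metrics whose
closed geodesics of length at most $2mb$, including iterates, are all
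non-degenerate form an open dense set. Choose such an analytic metric $g$
in the interior of $\B_{\rm cyc}$, and let $\Gamma$ be the union of these
finitely many closed geodesics.

Locally, $\Gamma$ is a finite union of smooth analytic curves, so its
ideal sheaf is coherent. By Cartan's Theorem~A~\cite{cartan}, it is
generated by finitely many global analytic functions. Let $h$ be the sum
of their squares. Then $h>0$ outside $\Gamma$, both $h$ and $dh$ vanish on
$\Gamma$, and the normal Hessian of $h$ is positive definite at the
regular points of $\Gamma$.

Let $c$ range over the small multiples of $h$. The geodesics in $\Gamma$
remain geodesics of $g_c$, with the same lengths. By compactness and
non-degeneracy, $g_c$ has no other closed geodesic of length at most
$2mb$. As $\xi(c)$ is cyclic, $s(c)$ takes finitely many values. So, when
shrinking $\Omega$, we can arrange that $s$ is constant. We can also
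arrange that each edge of $\xi(c)$ lies in $\Gamma$ either for all $c$ or
for none. We claim that for every edge,
\begin{equation}\label{eq:claim}
|\pi_eu|^2=O(H_e(u)),\qquad\sigma_e(y)=O(tH_e(u)).
\end{equation}
If $e$ does not lie in $\Gamma$, then $H_e(0)>0$ and the claim is clear.

Suppose that $e$ lies in $\Gamma$. Then it is an arc of one of the closed
geodesics, so $H_e\geq0$ vanishes on $\ker\pi_e$. By~\eqref{eq:hess}, its
Hessian is positive definite transversally to $\ker\pi_e$. This gives the
first estimate.

For the second, put $\tilde u=u-\pi_eu$. For all $c$ near $c_0$, the two
points with coordinates $\tilde u_{e^\pm}(c,t)$ stay on fixed local
branches of $\Gamma$. Their velocities are thus tangent to these branches,
which means that $\pi_e(\dot{\tilde u}+V(\tilde u))=0$.
By~\eqref{eq:log}, the vector $\dot{\tilde u}+V(\tilde u)$ differs from
$y$ by $O(|\pi_eu|)$. Hence $\pi_ey=O(|\pi_eu|)$, and~\eqref{eq:err} gives
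$\sigma_e(y)=O(t|\pi_eu|^2)$. This proves~\eqref{eq:claim}.

Let $H=\sum w_eH_e(u)$. By~\eqref{eq:claim}, we have $E=O(H)$, so $H>0$.
But~\eqref{eq:identity} and~\eqref{eq:claim}, with $\dot s=0$, give
$H=O(tH)$. This is impossible for small $t$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{th:nets}.} By Lemma~\ref{lem:fsigma}
and the last two propositions, the sets $\B_{\rm cyc}$ and $\B_D$ are
meager. So is their union over all graphs and all $a$, $b$ and $D$.

Suppose that $\Lambda_m(g)$ accumulates at $r$. By Lemma~\ref{lem:zero},
$r>0$. Cutting all the edges into the same number of equal pieces
preserves~\eqref{eq:balance}. So we get equilateral nets with a bounded
number of edges, whose edge lengths $s_i\neq s$ tend to some $s>0$ smaller
than the injectivity radius. Choose $a<s<b$ with $b$ also smaller than the
injectivity radius. Along a subsequence, the nets have the same graph and
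their vertices converge to those of a realization $\xi$. After normalizing
the weights, they satisfy~\eqref{eq:relax} with $\delta=s_i-s$,
$\zeta_e=0$ and $\sigma_e=0$. So $\xi$ is bad, and by
Lemma~\ref{lem:test}, $g$ belongs to $\B_{\rm cyc}$ or to some $\B_D$.
\hfill$\Box$

\section{Estimates for arbitrary smooth metrics}\label{sec:upper}

We now prove Theorem~\ref{th:upper} by polynomial approximation. This
method is due to Yomdin~\cite{yomdin}, and was applied to barcodes of
functions in~\cite{bpppss}.

\subsection{The size of the critical set}

In the setting of~\eqref{eq:rho}, a solution of~\eqref{eq:crit} gives a
critical point, with value $\lambda$ and $v_a=\sqrt{w_a}$, of the smooth
function
\begin{equation}\label{eq:L}
L(x,z_0,\ldots,z_N,v)=\sum_{a=0}^Nv_a^2\,F(x_{i_a},x_{j_a},z_a),
\end{equation}
where $v$ ranges over the unit sphere of $\R^{N+1}$. For each $p$, there
are finitely many such functions. By Yomdin's form of Sard's
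theorem~\cite{yomdin}, the critical values of a $C^j$ function on a closed
$q$-manifold have box dimension at most $q/j$. So $\Sigma_p$ has box
dimension zero.

By~\eqref{eq:incl} and Lemma~\ref{lem:zero}, the sets $S_p$ and $T_k$ are
compact, and they have box dimension zero too. The union of the $S_p$ has
Hausdorff dimension zero. Outside it, $\VR(M;r)$ has finite type by
Lemma~\ref{lem:flow} and Proposition~\ref{prop:compare}.

\subsection{The number of long bars}

\begin{lemma}\label{lem:poly}
Let $X$ and $Z$ be tori, and let $F$ be a trigonometric polynomial of
degree at most $D$, with $D\geq2$. Then $H_k(\VR(\rho;\cdot))$ has at most
$D^A$ bars, where $A$ depends only on $k$, $\dim X$ and $\dim Z$.
\end{lemma}

\begin{proof}
View the tori as products of unit circles. The critical set
of~\eqref{eq:L} is defined by a bounded number of equations of degree
$O(D)$, in a bounded number of variables. The set $D^p(\lambda)$ is a
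projection of the set where $F(x_i,x_j,z_{ij})<\lambda$ for all $i,j$. For
a fixed number of variables, quantifier elimination and triangulation have
polynomial complexity~\cite{bpr}. So all these sets have Betti numbers
$D^{O(1)}$.

As $L$ is constant on each component of its critical set, $\Sigma_{k+1}$
has $D^{O(1)}$ points. By Lemma~\ref{lem:flow} and
Proposition~\ref{prop:compare}, the module is locally constant outside
$\Sigma_{k+1}$, and has dimension $D^{O(1)}$ at every $\lambda$. Every bar
contains a point of $\Sigma_{k+1}$ or a component of its complement, and
the bound follows.
\end{proof}

There is a smooth surjection from the $n$-torus onto $M$, namely
$\theta\mapsto\exp_x(R\sin\theta_1,\ldots,R\sin\theta_n)$ with
$R=\diam(M)$. Use it to pull back the function~\eqref{eq:F} in every
variable. The Vietoris--Rips complexes change only by natural homotopy
equivalences, since the preimage of a closed simplex is a full simplex.

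Truncating the Fourier series of $F$ at degree $D$ changes $F$, and hence
$\rho$, by at most $\kappa=C_jD^{-j}$, for any $j$. The two persistence
modules are then $\kappa$-interleaved, and their structure maps between
distinct scales have finite rank~\cite{cdso}. The stability
theorem~\cite{cdsgo} matches the bars of $d^2$ longer than $3\kappa$
injectively with bars of the approximation. So there are at most $D^A$ of
them. A bar of $d$ longer than $\e$ is a bar of $d^2$ longer than $\e^2$.
Taking $D$ to be a large multiple of $\e^{-2/j}$, we get
$N_k(\e)=O(\e^{-2A/j})$. Since $A$ does not depend on $j$, this completes
the proof of Theorem~\ref{th:upper}. \hfill$\Box$

\section{Construction of metrics with infinite barcodes}\label{sec:lower}

A geodesic circle is filled in the Vietoris--Rips complex at a third of
its length~\cite{aa}, and this can create homology in degree
two~\cite{virk}. We apply this idea to a tube of variable width.

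\subsection{Winding cocycles}

Let $B_R$ be the closed ball of radius $R$ in $\R^{n-1}$. The manifold
$B_{20}\times\R/3\Z$ embeds in $\R^n$, hence in $M$. Give $M$ any smooth
metric that restricts to $|dz|^2+f(z)^2d\theta^2$ on it, where
$|f-1|\leq1/100$ and $f(z)^2+|z|^2/9$ is convex.

\begin{proposition}\label{prop:cocycle}
Let $r\leq1.01$ be such that $\{f<r\}\subseteq B_5$. For each component
$U$ of $\{f<r\}$, there is an integer $2$-cocycle $\omega_U$ on
$\VR(M;r)$, with the following properties.
\begin{itemize}
\item[(i)] $\omega_U$ vanishes on $\VR(M;\inf_Uf)$.
\item[(ii)] If $f(z),f(z')<r'\leq r$, there is a $2$-cycle of $\VR(M;r')$
on which each $\omega_U$ takes the value $\mathbf1_U(z)-\mathbf1_U(z')$.
\end{itemize}
\end{proposition}

\begin{proof}
Consider the subcomplex spanned by the points over $B_{10}$. A path of
length less than $r$ starting at such a point stays in the tube, and
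changes $\theta$ by less than $3/2$. So the change of $\theta$ is a
well-defined real $1$-cochain. One third of its coboundary is an integer
$2$-cocycle $\omega$. We say that a triangle {\em winds} if $\omega\neq0$
on it.

Join the vertices of a winding triangle by minimizing geodesics, and
parametrize the loop by $[0,3]$ with constant speed $\ell$. Then $\ell$ is
at most the diameter of the triangle. Let $z_*$ be a point of the
projected loop where $f$ is smallest, and let $Q$ be the mean of
$|dz/dt|^2$. The mean of $(d\theta/dt)^2$ is at least $1$, so
$f(z_*)^2+Q\leq\ell^2$. The projected loop has length at most $3\sqrt Q$.
Hence the $z$-coordinate of each vertex satisfies
\begin{equation}\label{eq:barrier}
f(z_*)^2+|z-z_*|^2/9\leq\ell^2<r^2.
\end{equation}
In particular, the vertices lie over $B_6$.

For any $z$, the set $W(z)=\{\bar z\in B_{20}\mid f(\bar z)^2+|z-\bar
z|^2/9<r^2\}$ is a convex subset of $\{f<r\}$. If it is not empty, we call
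the component of $\{f<r\}$ that contains it the {\em label} of $z$.
By~\eqref{eq:barrier}, the three vertices of a winding triangle have the
same label, namely the component of $z_*$. Let $\omega_U$ equal $\omega$
on the winding triangles of label $U$, and $0$ on all the other triangles
of $\VR(M;r)$.

A tetrahedron with a winding face has all its vertices over $B_8$. Any two
of its faces share a vertex, so all its winding faces have the same label.
Therefore $\omega_U$ is a cocycle. If the diameter of a winding triangle
is less than $\inf_Uf$, then $z_*\notin U$ by~\eqref{eq:barrier}. This
proves~(i).

For~(ii), the triangle $\{z\}\times\{0,1,2\}$ has diameter less than $r'$
and $\omega=1$. Its label is the component of $z$, since $z\in W(z)$. The
same holds over $z'$. Subdivide the sides of the two triangles along the
horizontal circles, and join the resulting polygons by a finely
triangulated cylinder. This completes the difference of the two triangles
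to a cycle, using only non-winding triangles of diameter less than $r'$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}

We will prescribe a smooth function $\beta$ on $[0,2]$, and extend it to
$\R$ so that $\beta\geq-1$ everywhere and $\beta\geq2$ outside $[-3,3]$.
Let
\begin{equation*}
f(z)=1+\kappa\,\bigl(\beta(z_1)+z_2^2+\cdots+z_{n-1}^2\bigr).
\end{equation*}
For small $\kappa>0$, Proposition~\ref{prop:cocycle} applies to all
$r\leq1+2\kappa$.

\medskip

(a) Choose positive integers $m_j=2^{o(j)}$ with $m_j\geq1+\nu(\e)$ for
all $\e\in[2^{-j-1},2^{-j}]$ and all large $j$. Let $\chi:\R\to[0,1]$ be a
smooth function supported in $(0,1)$, with maximum $1$. On $[0,2]$, put
\begin{equation*}
\beta(x)=-\sum_{j\geq1}2^{-j/2}\sum_{l=0}^{m_j-1}
\chi\bigl(m_jj^2(x-a_j)-l\bigr),\qquad a_j=\sum_{i<j}i^{-2}.
\end{equation*}
The series converges with all its derivatives. Its wells lie in distinct
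components of $\{f<1\}$. Taking $r'=r=1$ in
Proposition~\ref{prop:cocycle} shows that $H_2(\VR(M;1))$ is
infinite-dimensional. For $r'=1-\kappa2^{-j/2-1}$, the $m_j$ wells of
index $j$ show that $H_2(\VR(M;r'))\to H_2(\VR(M;1))$ has rank at least
$m_j-1$. So at least $m_j-1$ bars contain $[r',1]$, and they are longer
than $2^{-j}$ when $j$ is large.

\medskip

(b) We adapt a construction of Bates and Norton~\cite{bn}. After an affine
change, assume that $K\subset(0,1)$. Let $(k_j,k_j+g_j)$ be the components
of $(0,1)\setminus K$, with $g_1\geq g_2\geq\cdots$. The points
$k_1,\ldots,k_j$ of $K\cup\{0\}$ are $g_j$-separated. As $K$ has box
dimension zero, $g_j$ decreases faster than any power of $1/j$.

Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ near $(-\infty,0]$ and to
$1$ near $[1,\infty)$, with a strict local minimum of value $0$ at $1/2$.
On $[0,2]$, put
\begin{equation*}
\beta(x)=\sum_jg_j\,\chi\bigl(j^2(x-a_j)\bigr),\qquad
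a_j=\sum_{i:\,k_i<k_j}i^{-2}.
\end{equation*}
Again $\beta$ is smooth. Since $K$ has measure zero, $\beta$ has a strict
local minimum of value $k_j$ at $a_j+j^{-2}/2$.

Suppose that $k_j>0$, and let $r_j=1+\kappa k_j$. For $r$ slightly larger
than $r_j$, the corresponding local minimum $z$ of $f$ lies in a component
$U$ of $\{f<r\}$ with $\inf_Uf=r_j$. The point $z'=0$ has $f(z')=1<r_j$,
so it is not in $U$. By Proposition~\ref{prop:cocycle}, the map
$H_2(\VR(M;r_j))\to H_2(\VR(M;r'))$ is not surjective for any
$r'\in(r_j,r]$. Hence $r_j\in T_2$. The positive $k_j$ are dense in $K$
and $T_2$ is closed, so $1+\kappa K\subseteq T_2$. \hfill$\Box$

\end{document}
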